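\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\KH}{KH}

\title{A short proof of the classification of the $sl_3$-link homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackaay and Vaz showed that the universal $sl_3$-link homology over $\bC$ is determined by the number of distinct roots of a cubic polynomial, and that for two distinct roots it is the sum of the Khovanov homologies of all sublinks. We give a short proof, directly from the definition. When the cubic has a simple root, we compute the foam functor explicitly: one erases the facets belonging to that root and applies the $sl_2$ TQFT to the remaining surface, with weights given by Euler characteristics. The theorem can then be read off from the cube of resolutions.
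\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Ksl3} Khovanov used webs and foams to define an $sl_3$ analogue of his link homology $\KH$ from~\cite{Ksl2}. Gornik~\cite{Go} studied a deformation of it, modelled on Lee's deformation~\cite{Lee} of $\KH$. Mackaay and Vaz~\cite{MV} then attached a homology $U_{a,b,c}$ to every cubic
$$f(X)=X^3-aX^2-bX-c$$
and classified these theories over $\bC$. A triple root gives Khovanov's $sl_3$-link homology and three distinct roots give Gornik's. Their main theorem says that two distinct roots give
$$U^i_{a,b,c}(L,\bC)\cong\bigoplus_{L'\subseteq L}\KH^{i-j(L')}(L',\bC),\qquad j(L')=2\lk(L',L\setminus L'),$$
where $L'$ runs over all sublinks of the oriented link $L$, the empty one included, and $\KH$ carries only its homological grading.

The proof in~\cite{MV} first splits the complex by idempotents. Most of the work comes afterwards. A generator of each surviving chain group is built by an induction over digons and squares, its images under the differentials are computed case by case, and signs are fixed by orienting and ordering nested cycles. Rose and Wedrich~\cite{RoWe} later proved a far more general decomposition, for colored $sl_N$-link homology, using the Karoubi envelope of the $sl_N$ foam 2-category and its relation to categorified quantum groups. Their theorem gives a second proof, once the different constructions of the $sl_3$ and $sl_2$ theories are identified~\cite{MV2,Hu}.

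In the first part of this paper we give a closed formula for the map induced by an arbitrary foam, whenever $f$ has a simple root (definition~\ref{defn:Z} and proposition~\ref{prop:model}). It is verified on a sphere, a neck and a theta-foam. In the second part we apply it to the cube of resolutions. The differentials turn out to be Khovanov's, each multiplied by a scalar which depends only on the crossing, and the classification follows. From~\cite{MV} we take only the definition of the complex. We need no digon or square relations, no choice of generators and no Reidemeister moves.

Several ingredients come from earlier work. The splitting by idempotents, and the fact that only colorings of components survive, are due to Gornik and to Mackaay and Vaz. A splitting indexed by perfect matchings also occurs in instanton homology~\cite{KM}. Our colored foams are essentially those of Blanchet~\cite{Bl}, in whose theory a dot is conjugated when it crosses a seam; see also~\cite{Ca,CMW}. The closest precedent for our method is the work of Beliakova, Hogancamp, Putyra and Wehrli~\cite{BHPW}, who compare Blanchet's foams with ordinary cobordisms by means of shadings, cup foams and the erasure of facets. Evaluating foams by a sum over colorings, weighted by Euler characteristics, is the idea of Robert and Wagner~\cite{RoWa}, and twisting a trace by a unit is discussed in~\cite{Kfrob}. What we add is a choice of weights for which erasing facets computes the deformed $sl_3$ functor exactly, signs included.

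We assume that the reader knows the TQFT of a commutative Frobenius algebra and the cube of resolutions of~\cite{Ksl2}.

\section{A model for the universal $sl_3$-link homology}

Throughout, $a,b,c\in\bC$ and $A=\bC[X]/(f)$. We recall the definition of $U_{a,b,c}$ in subsection~\ref{ssec:def}, construct a functor $Z$ in subsections~\ref{ssec:weights} and~\ref{ssec:Z}, and identify it with the foam functor in subsection~\ref{ssec:webs}.

\subsection{Webs and foams}\label{ssec:def}

A \emph{web} is an oriented trivalent plane graph in which each vertex is a source or a sink. Circles without vertices are allowed and count as edges. A \emph{foam} $F\colon\Gamma_0\to\Gamma_1$ is a cobordism between webs in $\bR^2\times[0,1]$, made of compact connected oriented surfaces, the \emph{facets}, glued in threes along singular arcs and circles. The three facets induce the same orientation on a singular curve, so their positive normals all turn the same way around it. This puts them in a cyclic order.\footnote{With the opposite convention for the cyclic order, interchange $s$ and $-s$ in definition~\ref{defn:Z}.} Facets are decorated by elements of $A$, a dot standing for $X$. Foams depend linearly on each decoration, and decorations on the same facet multiply.

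Using the basis $1,X,X^2$ of $A$, let $\epsilon(p)$ be minus the coefficient of $X^2$ in $p$, and let $\theta(p,q,r)$ be the determinant of $p,q,r$. The evaluation $\brak F\in\bC$ of a closed foam depends only on the abstract foam with its cyclic orders, and not on the embedding. It is multiplicative under disjoint union and obeys the following rules, which are the relations of~\cite{MV} in algebraic form.
\begin{itemize}
\item[(S)] A sphere decorated by $p$ has value $\epsilon(p)$.
\item[($\Theta$)] A \emph{theta-foam}, that is, three discs with a common boundary, decorated in cyclic order by $p,q,r$, has value $\theta(p,q,r)$.
\item[(CN)] The value is unchanged if we cut a facet along a circle, glue in two discs decorated by $u_k$ and $u_k^*$, and sum over $k$. Here $(u_k)$ and $(u_k^*)$ are dual bases of $A$ for the form $\epsilon(pq)$.
\end{itemize}
These rules determine $\brak F$, because cutting necks reduces any closed foam to spheres and theta-foams. They are consistent: apply the TQFT of $(A,\epsilon)$ to the facets and contract with $\theta$ at each singular circle.

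The space $C(\Gamma)$ is spanned by the foams $\emptyset\to\Gamma$, with $\sum c_kF_k=0$ if and only if $\sum c_k\brak{GF_k}=0$ for all $G\colon\Gamma\to\emptyset$. Foams act by composition, which makes $C$ a functor.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75,thick,>=stealth]
\draw[->] (0,0) to[bend right=25] (0,2);
\draw[->] (1.4,0) to[bend left=25] (1.4,2);
\node at (.7,-.5) {oriented};
\draw[->,thin] (2.4,1.2)--node[above]{zip}(4.6,1.2);
\draw[<-,thin] (2.4,.8)--node[below]{unzip}(4.6,.8);
\draw[->] (5.6,0)--(6.25,.56);
\draw[->] (7,0)--(6.35,.56);
\draw[->] (6.3,1.4)--(6.3,.62);
\draw[->] (6.3,1.4)--(5.6,2);
\draw[->] (6.3,1.4)--(7,2);
\node at (6.3,-.5) {thick};
\end{tikzpicture}
\caption{The two resolutions of a crossing}\label{fig:res}
\end{figure}

Let $D$ be a diagram of $L$. Each crossing has the two resolutions of figure~\ref{fig:res}. The \emph{zip} and \emph{unzip} foams between them consist of a left sheet, a right sheet and a half-disc, which meet along one singular arc. The half-disc ends on the middle edge of the thick resolution. The oriented resolution has homological degree $0$. The thick one has degree $1$ at a positive crossing and $-1$ at a negative one.\footnote{Some authors use the opposite convention, which replaces $L$ by its mirror image.} Applying $C$ to the resulting cube, with the usual signs, gives a complex $C(D)$. Its homology is $U^*_{a,b,c}(L,\bC)$.

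\subsection{A simple root}\label{ssec:weights}

For the rest of this section let $f=(X-\beta)g$ with $g(\beta)\neq0$, and put $B=\bC[X]/(g)$. The elements $Q_\beta=g/g(\beta)$ and $Q_\alpha=1-Q_\beta$ are idempotents of $A$; for now $\alpha$ is only a label. Reduction modulo $g$ identifies $Q_\alpha A=(X-\beta)A$ with $B$, so that
$$A=B\oplus\bC Q_\beta.$$

Give $B$ the trace $\tau(1)=0$, $\tau(X)=1$, and let $T$ be the TQFT of $(B,\tau)$. Let $p\mapsto\bar p$ be the involution of $B$ for which $X+\bar X$ is the sum of the two roots of $g$. Then $\tau(\bar p)=-\tau(p)$, every $p\bar p$ is a scalar, and $(\beta-X)(\beta-\bar X)=g(\beta)$. Since $B$ is isomorphic to $\bC^2$ or to $\bC[Y]/(Y^2)$, its units have square roots. Choose $t\in B$ and define $s\in\bC$ by
$$t^2=(\beta-X)^{-1},\qquad s=\mathrm{i}\,t\bar t,\qquad\text{where }\mathrm{i}=\sqrt{-1}.$$
Thus $s^2=-1/g(\beta)$.

\begin{lem}\label{lem:alg}
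For $p,q\in B$ we have
$$\epsilon(p)=\tau(t^2p)=\tau\big((\mathrm{i}\bar t\,)^2\bar p\big),\qquad
\epsilon(Q_\beta)=s^2,\qquad
\theta(p,q,Q_\beta)=s^2\,\tau(p\bar q).$$
\end{lem}

\begin{proof}
Write $p=(X-\beta)p_1$ and $q=(X-\beta)q_1$ with $p_1,q_1$ of degree at most one. In $B$ we have $p_1=-t^2p$ and $q_1=-t^2q$. So $\epsilon(p)=-\tau(p_1)=\tau(t^2p)$, and conjugating gives the second expression. The value of $\epsilon(Q_\beta)$ is immediate.

Since $\dim B=2$, we have $\theta(p,q,Q_\beta)=\theta(p,q,1)$. This is an alternating form in $(p_1,q_1)$ with value $1$ at $(1,X)$. It therefore equals $-\tau(p_1\bar q_1)=-(t\bar t\,)^2\tau(p\bar q)$.
\end{proof}

\subsection{Erasing facets}\label{ssec:Z}

A \emph{coloring} of a web labels its edges $\alpha$ or $\beta$, with exactly one $\beta$ at each vertex. A coloring of a foam labels its facets, with exactly one $\beta$ along each singular curve. The $\alpha$-edges of a colored web form a union of disjoint circles $\Gamma_\alpha$, and the $\alpha$-facets of a colored foam form a properly embedded surface $F_\alpha$.

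Shade the points of the complement of $F_\alpha$ from which a generic path to infinity crosses $F_\alpha$ an odd number of times. On the top and bottom planes this shading depends only on the colored webs there, so it is compatible with composition. As the boundary of the shaded region, $F_\alpha$ is an oriented cobordism.

There are now four \emph{types} of facets. An $\alpha$-facet is \emph{positive} if its positive normal points into the shaded region, and \emph{negative} otherwise. A $\beta$-facet is \emph{shaded} or \emph{unshaded}, according to the region containing its interior. Near a singular curve, the wedge between the two $\alpha$-facets has the opposite shade to the $\beta$-facet. The normal of the first $\alpha$-facet points into this wedge and that of the second points out of it. So the cyclic order is always
\begin{equation}\label{eq:order}
\text{(positive, negative, unshaded)}\quad\text{or}\quad\text{(negative, positive, shaded)}.
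\end{equation}

\begin{defn}\label{defn:Z}
Let $\phi$ be a coloring of $F\colon\Gamma_0\to\Gamma_1$. To each facet $S$ attach the integer $e(S)=\chi(S)-\chi(S\cap\Gamma_0)$, together with a unit $\omega_S$ and a homomorphism $\pi_S$ from $A$ onto $B$ or $\bC$, as follows:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{type of }S&\text{positive}&\text{negative}&\text{unshaded}&\text{shaded}\\\hline
\omega_S&t&\mathrm{i}\bar t&s&-s\\
\pi_S(p)&p\bmod g&\overline{p\bmod g}&p(\beta)&p(\beta)
\end{array}$$
If $S$ is decorated by $p$, its \emph{weight} is $\omega_S^{e(S)}\pi_S(p)$. Let $Z(F,\phi)$ be the map which $T$ assigns to $F_\alpha$ decorated by the weights of the $\alpha$-facets, multiplied by the weights of the $\beta$-facets. Summing over colorings, put
$$Z(\Gamma)=\bigoplus_\phi T(\Gamma_\alpha),\qquad Z(F)=\sum_\phi Z(F,\phi).$$
\end{defn}

This is a functor. Indeed, a coloring of a composite is a pair of colorings which agree on the middle web, types are preserved by gluing, and $e$ is additive under gluing and vanishes on identity foams.

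Write $F_\phi$ for $F$ with the extra decoration $Q_{\phi(S)}$ on each facet $S$. The table shows that $Z(F_\phi)=Z(F,\phi)$.

\begin{lem}\label{lem:closed}
$Z(F)=\brak F$ for every closed foam $F$.
\end{lem}

\begin{proof}
We have $\brak F=\sum\brak{F_\phi}$, summed over all labellings $\phi$ of the facets by $\alpha$ and $\beta$. In (CN), take bases adapted to the orthogonal sum $A=B\oplus\bC Q_\beta$. Only the vectors in $B$ contribute on an $\alpha$-facet, and only those in $\bC Q_\beta$ on a $\beta$-facet. Cut off a theta-foam around each singular circle. Since $\theta$ is a determinant and the two summands have dimensions $2$ and $1$, we get $\brak{F_\phi}=0$ unless $\phi$ is a coloring.

It remains to prove $Z(F,\phi)=\brak{F_\phi}$ for a coloring. The left side makes sense for any abstract closed foam whose facets are given types satisfying~\eqref{eq:order}, because reversing the negative facets orients $F_\alpha$. This class of foams is closed under cutting necks, and both sides are multiplicative. So it suffices to check the three rules for $Z$, which we do with lemma~\ref{lem:alg}.

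(S) An $\alpha$-sphere decorated by $p\in B$ gives $\tau(\omega^2\pi(p))=\epsilon(p)$. A $\beta$-sphere gives $s^2=\epsilon(Q_\beta)$.

(CN) Each of the two new discs raises the Euler characteristic by one, and so brings a factor $\omega$. On an $\alpha$-facet the discs thus carry $\omega\pi(u_k)$ and $\omega\pi(u_k^*)$. These are dual bases for $\tau$, since $\tau(\omega^2\pi(u_ku_l^*))=\epsilon(u_ku_l^*)$, so the sum over $k$ restores the neck in $T$. On a $\beta$-facet the dual bases are $Q_\beta$ and $s^{-2}Q_\beta$, and the discs contribute $\omega^2s^{-2}=1$.

($\Theta$) Let the positive disc carry $p\in B$ and the negative disc $q\in B$. Then $Z$ gives
$$\pm s\,\tau(tp\cdot\mathrm{i}\bar t\bar q)=\pm s^2\tau(p\bar q)=\pm\theta(p,q,Q_\beta),$$
with the plus sign exactly when the $\beta$-disc is unshaded. By~\eqref{eq:order}, this is the determinant of the three decorations in their cyclic order.
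\end{proof}

\subsection{The web spaces}\label{ssec:webs}

We first apply $Z$ to the foams in the cube.

\begin{lem}\label{lem:zip}
Let $F$ be an undecorated zip or unzip with a coloring $\phi$.
\begin{enumerate}
\item[(a)] If the two sheets have different colors, then $F_\alpha$ is a product cobordism and $Z(F,\phi)$ is invertible.
\item[(b)] If both are colored $\alpha$, then $F_\alpha$ is a saddle and $Z(F,\phi)=\lambda\,T(F_\alpha)$. Here $\lambda=s^{-1}$ for an unzip, and $\lambda=\pm s$ for a zip, the sign being given by the shade of the half-disc.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the half-disc is colored $\alpha$ and completes the $\alpha$-sheet to a product, and all weights are units. In (b) the two sheets join to form a saddle, one being positive and the other negative. For a zip, $e=1$ on the half-disc and $e=0$ on all other facets. For an unzip, $e=-1$ on the two sheets and $e=0$ on all other facets, which gives the factor $(t\cdot\mathrm{i}\bar t\,)^{-1}=s^{-1}$.
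\end{proof}

\begin{lem}\label{lem:discs}
Every coloring of a web $\Gamma$ extends to colored foams $F\colon\emptyset\to\Gamma$ and $G\colon\Gamma\to\emptyset$ such that $F_\alpha$ and $G_\alpha$ are disjoint unions of discs.
\end{lem}

\begin{proof}
We use induction on the number of vertices. If there are none, cap off all circles. Otherwise let $K$ be innermost among the circles of $\Gamma_\alpha$ which contain vertices. Sources and sinks alternate along $K$, and at each of them a $\beta$-edge leaves $K$ on the inside or on the outside. Every vertex of $\Gamma$ lies on $\Gamma_\alpha$, so there are none inside $K$. An inside $\beta$-edge therefore joins a source of $K$ to a sink of $K$. Hence inside and outside cannot alternate along $K$, and some edge of $K$ has the $\beta$-edges at its two ends on the same side.

Near this edge $\Gamma$ is a thick resolution in which both left legs, or both right legs, are colored $\beta$. Replacing it by the oriented resolution gives a colored web with fewer vertices. Compose the foams for that web with the zip and the unzip, and apply lemma~\ref{lem:zip}(a).
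\end{proof}

\begin{prop}\label{prop:model}
The map $F\mapsto Z(F)(1)$ induces an isomorphism of functors $C\cong Z$.
\end{prop}

\begin{proof}
Fix a coloring of $\Gamma$, and let $F$ and $G$ be as in lemma~\ref{lem:discs}. Write $\phi$ for the colorings of all three. The $\omega_S$ are units, so by decorating the discs of $F_\phi$ we obtain every pure tensor in the summand $T(\Gamma_\alpha)$ of $Z(\Gamma)$. Likewise, as $\tau$ is nondegenerate, by decorating $G_\phi$ we obtain functionals which span the dual of this summand and vanish on the others.

So the vectors $Z(F)(1)$, for all $F\colon\emptyset\to\Gamma$, span $Z(\Gamma)$, and the functionals $Z(G)$, for all $G\colon\Gamma\to\emptyset$, separate its points. By lemma~\ref{lem:closed} we have $Z(G)Z(F)(1)=\brak{GF}$. Hence a combination of foams maps to zero exactly when it is zero in $C(\Gamma)$. The isomorphism is natural because $Z$ is a functor.
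\end{proof}

\section{Isomorphism classes}

A triple root is dealt with as in~\cite{MV}. If $f=(X-\alpha)^3$, the isomorphism $\bC[X]/(X^3)\to A$ given by $X\mapsto X-\alpha$ is unitriangular in the bases $1,X,X^2$. It preserves $\epsilon$ and $\theta$, and hence all evaluations. Therefore $U^*_{a,b,c}(L,\bC)\cong U^*_{0,0,0}(L,\bC)$, which is Khovanov's $sl_3$-link homology. In both remaining cases $f$ has a simple root, and we begin with what they have in common.

\subsection{Splitting the complex}

Let $f=(X-\beta)g$ with $g(\beta)\ne0$. For a diagram $D'$, let $C_g(D')$ be Khovanov's complex built from $T$. In it, the oriented smoothing of a crossing has degree $0$ and the other smoothing has degree equal to the sign of the crossing. The empty diagram gives $\bC$ in degree $0$.

By the \emph{arcs} of $D$ we mean the edges of its underlying four-valent graph. The dots on the arcs are commuting chain maps of $C(D)$. So
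$$C(D)=\bigoplus_\phi C_\phi(D),$$
where $\phi$ runs over the labellings of the arcs by $\alpha$ and $\beta$, and $C_\phi(D)$ is the image of the corresponding product of idempotents. By proposition~\ref{prop:model}, a resolution $\Gamma$ contributes $T(\Gamma_\alpha)$ to $C_\phi(D)$ if $\phi$ extends to a coloring of $\Gamma$, which is then unique. Otherwise it contributes $0$.

\begin{prop}\label{prop:split}
If $\phi$ is not constant on each component of $L$, then $C_\phi(D)$ is acyclic. If it is, let $L_\alpha$ be the sublink colored $\alpha$ and $D_\alpha\subseteq D$ its diagram. Then there is an isomorphism of complexes
$$C^*_\phi(D)\cong C_g^{*-j(L_\alpha)}(D_\alpha).$$
\end{prop}

\begin{proof}
Read the labels at a crossing from left to right, as in figure~\ref{fig:res}. Up to reflection, the patterns for which some resolution can be colored are these:
$$\begin{array}{c|cc|l}
&\text{lower legs}&\text{upper legs}&\text{colorable resolutions}\\\hline
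1&\alpha\alpha&\alpha\alpha&\text{both}\\
2&\beta\beta&\beta\beta&\text{oriented only}\\
3&\alpha\beta&\beta\alpha&\text{thick only}\\
4&\alpha\beta&\alpha\beta&\text{both}
\end{array}$$
If any other pattern occurs, then $C_\phi(D)=0$. If pattern 4 occurs, then all edge maps belonging to that crossing are invertible, by lemma~\ref{lem:zip}(a). So $C_\phi(D)$ is the cone of an isomorphism and is acyclic. Patterns 1--3 are exactly those in which both strands keep their labels, which proves the first claim.

Now let only patterns 1--3 occur. The resolution is forced except in pattern 1, that is, except at the crossings of $D_\alpha$. In pattern 3 the curve $\Gamma_\alpha$ follows the $\alpha$-strand through the middle edge. In pattern 1 the middle edge is colored $\beta$, and erasing it leaves the unoriented smoothing. Thus the curves $\Gamma_\alpha$ are exactly the smoothings of $D_\alpha$, and the two complexes have the same chain groups. Their degrees differ by the sum of the signs of the crossings of pattern 3, which is $2\lk(L_\alpha,L\setminus L_\alpha)$.

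By lemma~\ref{lem:zip}(b), an edge map belonging to the $k$th crossing of $D_\alpha$ is Khovanov's edge map times a nonzero scalar $\lambda_k$. This scalar is the same for all such edges, because changing the other resolutions does not change the shading near the $k$th crossing. The usual signs on the two cubes also differ by a sign depending only on $k$, which we absorb in $\lambda_k$. Multiplication by $\prod_k\lambda_k^{v_k}$ at the vertex $v=(v_k)$ of the cube, $v_k\in\{0,1\}$, is then an isomorphism from the shifted complex $C_g(D_\alpha)$ to $C_\phi(D)$.
\end{proof}

\subsection{Three distinct roots}

Suppose that the roots of $f$ are distinct. Then $C(D)$ is the direct sum of the joint eigenspaces $C_\psi(D)$ of the dots, where $\psi$ labels the arcs by roots.

\begin{thm}[\cite{Go,MV}]\label{thm:three}
If $\psi$ is not constant on each component of $L$, then $C_\psi(D)$ is acyclic. If it is, then $C_\psi(D)$ is one-dimensional and lies in degree
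$$\sum_{x\neq y}\lk\big(\psi^{-1}(x),\psi^{-1}(y)\big),$$
the sum being over ordered pairs of roots. In particular, $U^*_{a,b,c}(L,\bC)$ has dimension $3^n$ if $L$ has $n$ components.
\end{thm}

\begin{proof}
If $\psi$ is not constant on some component, let $\beta$ be one of its values there. Then $C_\psi(D)$ is a summand of an acyclic complex $C_\phi(D)$ from proposition~\ref{prop:split}.

For the second claim, let $\beta$ be any root. Along a circle of $\Gamma_\alpha$, the dots on successive edges act on its factor $B$ alternately by $X$ and $\bar X$, by~\eqref{eq:order}. Now $B$ is the sum of two lines, on which $(X,\bar X)$ acts by the two roots of $g$, in either order. So the joint eigenspaces of the dots in $Z(\Gamma)$ are lines, one for each labelling of the edges by roots with three different labels at every vertex. Our $\psi$ extends to such a labelling on exactly one resolution, and does so uniquely. This resolution is oriented where the two strands have the same label and thick where they do not. Its degree is the sum of the signs of the latter crossings.
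\end{proof}

\subsection{Two distinct roots}

We can now deduce the main theorem of~\cite{MV}.

\begin{thm}\label{thm:two}
If $f=(X-\alpha)^2(X-\beta)$ with $\alpha\neq\beta$, then for every oriented link $L$ and every $i$,
$$U^i_{a,b,c}(L,\bC)\cong\bigoplus_{L'\subseteq L}\KH^{i-j(L')}(L',\bC),\qquad j(L')=2\lk(L',L\setminus L').$$
\end{thm}

\begin{proof}
With $Y=X-\alpha$ we have $B=\bC[Y]/(Y^2)$, $\tau(1)=0$ and $\tau(Y)=1$. This is Khovanov's Frobenius algebra, so $C_g$ computes $\KH$. Sum proposition~\ref{prop:split} over all $\phi$.
\end{proof}

\begin{cor}
The homologies $U^*_{a,b,c}(\,\cdot\,,\bC)$ fall into exactly three isomorphism classes, according to the number of distinct roots of $f$.
\end{cor}

\begin{proof}
In each of the three cases the answer above does not depend on the roots. A trefoil separates the cases. Its Khovanov homology has dimension $4$, so theorems~\ref{thm:three} and~\ref{thm:two} give total dimensions $3$ and $5$. The graded Euler characteristic of $U_{0,0,0}$ is the quantum $sl_3$ invariant~\cite{Ksl3}. For the trefoil this is $q^2+q^4+2q^6+q^8-q^{12}-q^{14}$, up to $q\leftrightarrow q^{-1}$, so the dimension is at least $7$.
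\end{proof}

\begin{rem}
The construction of $C(D)$ commutes with field extensions. So for $a,b,c\in\bQ$ the same description of the homology groups holds over $\bQ$.
\end{rem}

\end{document}
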